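\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Winkler's hat game with few players and small cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In Winkler's hat game, each vertex of a graph wears a hat in one of $q$ colours and guesses that colour from the hats of its neighbours. The graph is $q$-solvable if some strategy always produces a correct guess, which requires at least $q$ vertices. Gadouleau and Georgiou constructed $q$-solvable graphs with $O_\epsilon(q)$ vertices and clique number $\epsilon q$. We construct $q$-solvable undirected graphs with $(1+o(1))q$ vertices whose clique number, and even chromatic number, is $O(\log^* q)$. Conversely, we prove that a $q$-solvable graph on $O(q)$ vertices has chromatic number $\Omega(\sqrt{\log^* q})$. For directed graphs the dependence on $q$ disappears: clique number two is possible with $O(q)$ vertices, and for $1/q \le \epsilon \le 1/2$ the least clique number possible with $(1+\epsilon)q$ vertices lies between two positive powers of $1/\epsilon$.
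\end{abstract}

\section{Introduction} \label{sec:introduction}

In a hat game, a team of players agree on a strategy, receive coloured hats, and then try to name their own colours by looking at the other hats. We study the game of Winkler \cite{Win02}, in the form given to it by Butler et al.\ \cite{BHKL08}, where a graph specifies who sees whom and a single correct guess is enough to win.

Let $D$ be a loopless directed graph with vertex set $V$, where an arc from $u$ to $v$ means that $v$ sees $u$. An undirected edge is a pair of opposite arcs, and a \emph{clique} is a set of vertices which all see each other. The colours are the elements of $[q] = \{0,\ldots,q-1\}$, $q \ge 2$, added modulo $q$. A \emph{strategy} is a family of functions $f_v : [q]^V \to [q]$, where $f_v$ depends only on the hats seen by $v$. A configuration $x \in [q]^V$ is \emph{losing} if $f_v(x) \ne x_v$ for all $v$, and $D$ is \emph{$q$-solvable} if some strategy has no losing configuration. The largest such $q$ is known as the hat guessing number of $D$.

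Each player is right in a proportion $1/q$ of the configurations, so at least $q$ players are needed. The clique $K_q$ attains this bound, by having its $i$-th player assume that the colours add up to $i$. Butler et al.\ asked whether a polynomial number of players can win without containing $K_q$. Gadouleau and Georgiou \cite{GG15} showed that they can: for every $\epsilon>0$ there are $q$-solvable undirected graphs with clique number at most $\epsilon q$ and at most $n_\epsilon q$ vertices, where $n_\epsilon \to \infty$ as $\epsilon \to 0$. They also reached clique number $O(q \log\log q/\log q)$ with polynomially many vertices, and they found directed graphs with clique numbers $q/2$, $q/3$ and $q/4$ on $3q/2$, $4q$ and $10q$ vertices respectively.

Much smaller cliques have since been obtained with a superlinear number of players. Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST20} constructed $q$-solvable complete $r$-partite graphs on $q^{r/(r-1)+o(1)}$ vertices for each fixed $r \ge 2$. The book graphs used by Alon and Chizewer \cite{AC22} have $q(\log q)^{O(1)}$ vertices and clique number $O(\log q/\log\log q)$. Solvable directed graphs of any girth are given in \cite{Gad18, ABST20}. None of these constructions combines $O(q)$ vertices with clique number $o(q)$. On the negative side, Ran\dj elovi\'c \cite{Ran26} proved that a $q$-solvable bipartite graph has $\Omega(q \log\log q)$ vertices, and Shurman and Sibley \cite{SS26} proved that a $q$-solvable undirected graph on $(1+o(1))q$ vertices has maximum degree $(1+o(1))q$.

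Our main result is that the number of vertices can be asymptotically optimal while the clique number is almost constant. For all $q$ and $0<\epsilon \le 1/2$, we construct a $q$-solvable undirected graph with at most $(1+\epsilon)q$ vertices and chromatic number at most $3\log^* q + \epsilon^{-O(1)}$ (Theorem~\ref{th:main}). With chromatic number $3j+O(1)$, we need only $O(q \log^{(j)} q)$ vertices (Theorem~\ref{th:fixed}). The iterated logarithm is inherent in this problem, since $O(q)$ vertices force chromatic number $\Omega(\sqrt{\log^* q})$ (Theorem~\ref{th:chromatic}). For directed graphs we obtain clique number two with $O(q)$ vertices, and clique number $\epsilon^{-O(1)}$ with $(1+\epsilon)q$ vertices (Theorem~\ref{th:directed}); the last bound is best possible apart from the value of the exponent (Theorem~\ref{th:epsilon}). We do not settle whether an \emph{undirected} $q$-solvable graph on $O(q)$ vertices can have bounded clique number.

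Section~\ref{sec:undirected} contains the undirected constructions, Section~\ref{sec:directed} the directed ones, and Section~\ref{sec:non-solvability} the two lower bounds. Logarithms are natural, $\log^{(j)}$ and $\exp^{(j)}$ denote $j$-fold iterates, and $\log^* x$ is the least $j \ge 0$ with $\log^{(j)} x \le 1$. From now on all implied constants are absolute.

\section{Undirected constructions} \label{sec:undirected}

The \emph{density} of a set of configurations is its probability under the uniform distribution, and the \emph{loss} of a strategy is the density of its losing configurations. We start from a strategy with small loss, and repeatedly add a few players whose hats tell the others which translate of that strategy to use. Few translates lose, and the new players guess that their hats have selected one of those.

The idea that some players narrow down the possible hats of the others to a short list goes back to \cite{BHKL08}; it is implemented with random functions in \cite{ABST20, AC22} and in several layers in \cite{HL20}. Here the list is allowed to be too long on rare occasions, which are dealt with by the next step.

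A set of configurations of a graph $P$ is \emph{coverable} if some strategy on $P$ loses on none of them. This extends the distinguishable sets of \cite{GG15} and the coverable sets of \cite{HIP22}.

\begin{definition}
An \emph{$(N,t,\eta)$-selector} is an undirected graph $P$ together with a set $E \subseteq [q]^{V(P)}$ of density at most $\eta$, and an assignment of one of $N$ labels to each configuration outside $E$, with the following property. For any set of at most $t$ labels, the configurations carrying those labels form a coverable set.
\end{definition}

It will be useful to record where a strategy can go wrong. Let $Z_1,\ldots,Z_m$ be disjoint sets of vertices and let $F_i \subseteq [q]^{Z_i}$. We say that a strategy has \emph{flaws} $(Z_1,F_1),\ldots,(Z_m,F_m)$ if every losing configuration $x$ satisfies $x_{Z_i} \in F_i$ for some $i$. The density of the flaw $(Z_i,F_i)$ is that of $F_i$, and the flaw is empty if $F_i$ is. A strategy with loss $\delta$ has a single flaw of density $\delta$, and a strategy whose flaws are all empty is winning.

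\begin{lemma}[The translation lemma] \label{lem:translation}
Suppose that one of the flaws of a strategy on $D$ is $(Z,F)$, of density at most $\delta$, and let $P$ be an $(N,t,\eta)$-selector. Form $D'$ from the disjoint union of $D$ and $P$ by letting all of $D$ see all of $P$, and all of $P$ see all of $Z$. Then $D'$ has a strategy with the same flaws, except that $(Z,F)$ is replaced by $(V(P),E)$ and by a flaw $(Z,F')$ of density at most $(N\delta)^{t+1}$.
\end{lemma}

\begin{proof}
Choose independent uniform vectors $s_\ell \in [q]^Z$, one for each label $\ell$. For $z \in [q]^Z$ let $B(z) = \{\ell : z + s_\ell \in F\}$, and let $F' = \{z : |B(z)| > t\}$. A given $z$ lies in $F'$ with probability at most $\binom{N}{t+1}\delta^{t+1}$, so we can fix the vectors in such a way that $F'$ has density at most $(N\delta)^{t+1}$. Extend them by zeros to $V(D)$.

Let $f$ be the given strategy, and write $x$ and $y$ for the hats on $D$ and $P$. If $y$ has label $\ell$, each $v \in V(D)$ guesses $f_v(x+s_\ell) - (s_\ell)_v$. If $x_Z \notin F'$, the vertices of $P$ use a strategy which covers the configurations with labels in $B(x_Z)$. All other guesses are arbitrary.

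Suppose that $(x,y)$ is losing, with $y \notin E$ and $x_Z \notin F'$, and let $\ell$ be the label of $y$. Nobody in $P$ is right, so $\ell \notin B(x_Z)$, that is, $x_Z + s_\ell \notin F$. Nobody in $D$ is right, so $x+s_\ell$ is losing for $f$ and falls under one of the other flaws. Since $s_\ell$ vanishes outside $Z$, so does $x$.
\end{proof}

We need two kinds of selectors.

\begin{lemma} \label{lem:independent}
For all positive integers $k$, $m$ and $a \le q$, the edgeless graph on $km$ vertices is an $(a^k,\, k,\, k(1-a/q)^m)$-selector. In particular, the edgeless graph on $k$ vertices is a $(q^k,k,0)$-selector.
\end{lemma}

\begin{proof}
Arrange the vertices in $k$ rows of length $m$, and call a vertex active if its colour is in $[a]$. Let $E$ consist of the configurations in which some row has no active vertex. Label any other configuration by the word in $[a]^k$ listing the colour of the first active vertex of each row. To cover the labels $z^1,\ldots,z^k$, let every vertex in row $i$ guess the $i$-th letter of $z^i$.
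\end{proof}

The number of labels covered in Lemma~\ref{lem:independent} is only logarithmic in the total number of labels. With triangles we can cover a positive power of it, and this is the source of the iterated logarithm.

\begin{lemma}[The triangle lemma] \label{lem:triangle}
Let $b \le q$ be a sufficiently large integer. Then the disjoint union of $m$ triangles is a $(b^3, \lfloor b^{1/12} \rfloor, \eta)$-selector, where $\eta = \exp(-m b^{1/12}/(8q))$.
\end{lemma}

\begin{proof}
A line of $[b]^3$ is obtained by fixing two coordinates. Call a nonempty set $C \subseteq [b]^3$ a \emph{core} if no line meets it in exactly one point.

\begin{claim*}
There is a set $A \subseteq [b]^3$ with $|A| \ge b^{25/12}/2$ which contains no core of size at most $b^{1/12}$.
\end{claim*}

\begin{proof}[Proof of Claim]
Put each point in $A$ independently with probability $b^{-11/12}$. By Chebyshev's inequality, $|A| \ge b^{25/12}/2$ with probability at least $1/2$. An axis-parallel plane which meets a core meets it in at least four points, so each coordinate takes at most $s/4$ values on a core of size $s$. For $s \le b^{1/12}$, the expected number of cores of size $s$ in $A$ is therefore at most
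\[
	b^{3s/4}\, \frac{(s/4)^{3s}}{s!}\, b^{-11s/12} \le \left( \frac{e s^2}{64\, b^{1/6}} \right)^s \le \left( \frac{e}{64} \right)^s .
\]
These bounds add up to less than $1/2$.
\end{proof}

Let $B \subseteq A$ with $|B| \le b^{1/12}$. As $B$ contains no core, we can delete its points one by one so that each is alone on some line at the time of its deletion. These lines are distinct. A line is exactly a view of one player of $K_3$ in the game with $b$ colours, so we may let that player guess the deleted point. This gives a strategy $g_B$ on $K_3$ over $[b]$ which covers $B$.

Now let $c = \lfloor q/b \rfloor \ge q/(2b)$, and write each colour $x < bc$ as $bx^+ + x^-$, with high part $x^+ \in [c]$ and low part $x^- \in [b]$. Call a triangle active if its three colours are less than $bc$, their high parts add up to $0$ modulo $c$, and their low parts form a point of $A$. This has probability $c^2|A|/q^3 \ge b^{1/12}/(8q)$, so the set $E$ of configurations with no active triangle has density at most $\eta$. Label any other configuration by the low parts of its first active triangle. To cover the labels in $B$, each vertex assumes that its triangle is active, computes its high part from the other two, and guesses its low part by $g_B$.
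\end{proof}

\begin{proposition} \label{prop:undirected}
There is a constant $b_*$ with the following property. Let $b$ and $j \ge 0$ be integers with $b_* \le b \le q \le \exp^{(j)}(b^{1/50})$. If an undirected graph $G$ on $n \le q^{3/2}$ vertices has a strategy with loss at most $b^{-4}$, then there is a $q$-solvable undirected graph with $n + O(qb^{-1/24})$ vertices and chromatic number at most $\chi(G) + 3j + O(1)$.
\end{proposition}

\begin{proof}
Throughout, we make the arcs created by the translation lemma bidirectional. Apply that lemma to the single flaw on $V(G)$, using $m = \lceil 8qb^{-1/24} \rceil$ triangles as the selector. This adds at most $27qb^{-1/24}$ vertices and increases the chromatic number by three. The new loss is at most
\[
	(b^3 b^{-4})^{b^{1/12}} + \exp(-b^{1/24}) \le 2\exp(-b^{1/24}) \le \lceil \exp(b^{1/25}) \rceil^{-4}.
\]
We can thus perform this step with $b_0 = b, b_1, b_2, \ldots$ in turn, where $b_{i+1} = \min\{q, \lceil \exp(b_i^{1/25}) \rceil\}$, stopping after the first step with $b_i = q$. As long as $b_{i+1} < q$ we have $b_{i+1}^{1/50} \ge \exp(b_i^{1/50})$. Hence there are at most $j+1$ steps, and together they add $O(qb^{-1/24})$ vertices.

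Let $Z$ be the resulting vertex set, so $|Z| = O(q^{3/2})$. We have a single flaw on $Z$, of density at most $2\exp(-q^{1/24}) \le q^{-2k}$ for $k = \lceil q^{1/25} \rceil$. The translation lemma with an edgeless $(q^k,k,0)$-selector reduces a density of at most $q^{-2k}$ to at most $q^{-k(k+1)}$, and the other flaw that it creates is empty. We repeat this, replacing $k$ each time by $\min\{k(k+1)/2, \lceil \sqrt{|Z|} \rceil\}$. After $O(1)$ steps the flaw on $Z$ has density less than $q^{-|Z|}$, so it is empty too. Each of these steps adds an independent set of $O(q^{3/4}) = O(qb^{-1/24})$ vertices.
\end{proof}

It remains to find a good starting strategy. We let a few randomly designated players use the strategy for the clique.

\begin{lemma} \label{lem:start}
For all $q$ and $0 < \delta \le 1/2$, there is an undirected graph with at most $\lceil (1+\delta)q \rceil$ vertices and chromatic number $O(\delta^{-7})$ which has a strategy with loss at most $\delta$.
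\end{lemma}

\begin{proof}
Let $a = \lceil 6\delta^{-3} \rceil$ and $r = \lceil 4a^2/\delta \rceil$. If $q < a$, take $K_q$. Otherwise, take the complete $r$-partite graph on $n = \lceil (1+\delta)q \rceil \le 2q$ vertices with parts as equal as possible, and order its parts. Call a vertex active if its colour is in $[a]$. If $v$ sees $i$ active vertices in the parts before its own, it guesses the $c \in [a]$ for which $c$ and the colours of all the active vertices it sees add up to $i$ modulo $a$.

If there are at least $a$ active vertices and they lie in distinct parts, then their values of $i$ cover all residues modulo $a$, and one of them is right. The number of active vertices is binomial with mean at least $(1+\delta)a$, so by Chernoff's bound it is less than $a$ with probability at most $\exp(-\delta^2 a/3) \le \delta/2$. Some part contains two active vertices with probability at most $\frac{n^2}{2r} \cdot \frac{a^2}{q^2} \le \delta/2$.
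\end{proof}

\begin{theorem} \label{th:main}
There is a constant $C$ such that for all $q$ and all $0 < \epsilon \le 1/2$, there is a $q$-solvable undirected graph with at most $(1+\epsilon)q$ vertices whose chromatic number, and hence clique number, is at most $3\log^* q + \epsilon^{-C}$.
\end{theorem}

\begin{proof}
Let $b = \lceil (C'/\epsilon)^{24} \rceil$, where $C'$ is a large constant. If $q < b$, take $K_q$. Otherwise apply Lemma~\ref{lem:start} with $\delta = b^{-4}$, and then Proposition~\ref{prop:undirected} with $j = \log^* q$. The resulting graph has at most $q + O(qb^{-1/24}) \le (1+\epsilon)q$ vertices and chromatic number at most $3\log^* q + O(b^{28})$.
\end{proof}

Letting $\epsilon$ tend to zero slowly, we obtain the following.

\begin{corollary}
There are $q$-solvable undirected graphs with $(1+o(1))q$ vertices and clique number at most $(3+o(1))\log^* q$.
\end{corollary}

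A larger starting graph leaves fewer steps to perform.

\begin{theorem} \label{th:fixed}
For all $q$ and $1 \le j < \log^* q$, there is a $q$-solvable undirected graph with $O(q \log^{(j)} q)$ vertices and chromatic number at most $3j + O(1)$.
\end{theorem}

\begin{proof}
If $q < b_*$, take $K_q$. Otherwise let $b = \min\{q, \lceil b_* (\log^{(j-1)} q)^{50} \rceil\}$, so that $q \le \exp^{(j)}(b^{1/50})$ provided $b_*$ was chosen large enough. Any strategy on the edgeless graph with $n = \lceil 4q \log b \rceil = O(q\log^{(j)} q)$ vertices has loss $(1-1/q)^n \le b^{-4}$. Now apply Proposition~\ref{prop:undirected}.
\end{proof}

In particular, for fixed $j$ and $r \ge 3j+O(1)$, the complete $r$-partite graph with parts of size $n$ has hat guessing number $\Omega(n/\log^{(j)} n)$, compared with the bound $n^{1-1/r-o(1)}$ of \cite{ABST20}.

\section{Directed constructions} \label{sec:directed}

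In the translation lemma, the new players only need to see the set on which the flaw lies. In a directed graph, this lets us perform any number of steps without creating large cliques.

\begin{theorem} \label{th:directed}
For all $q$, there is a $q$-solvable directed graph with $O(q)$ vertices and clique number at most two. Moreover, there is a constant $C$ such that for all $q$ and all $0 < \epsilon \le 1/2$, there is a $q$-solvable directed graph with at most $(1+\epsilon)q$ vertices and clique number at most $\epsilon^{-C}$.
\end{theorem}

Both statements rest on the following counterpart of Proposition~\ref{prop:undirected}.

\begin{proposition} \label{prop:directed}
Let $D$ be a directed graph with $n \le 2q$ vertices and clique number $\omega$, which has a strategy with loss at most $\delta$, where $0 < \delta \le 1/2$. Then there is a $q$-solvable directed graph with $n + O(\delta^{1/9} q + \log^2 q)$ vertices and clique number at most $\omega+1$.
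\end{proposition}

\begin{proof}
Let $\delta_j = \delta^{2^j}$. We begin with one flaw on $V(D)$ and proceed in rounds $j = 0,1,\ldots$, such that all flaws have density at most $\delta_j$ at the start of round $j$. In that round we apply the translation lemma once to each of these flaws that is nonempty, using the selector of Lemma~\ref{lem:independent} with $k=4$ and the following parameters.
\begin{itemize}
	\item If $\delta_j > q^{-8}$ (an early round), let $a = \lfloor \delta_j^{-1/8} \rfloor$ and $m = \lceil 4(q/a)\log(1/\delta_j) \rceil$. Then $\eta \le 4\delta_j^4 \le \delta_{j+1}$.
	\item If $\delta_j \le q^{-8}$ (a late round), let $a = q$ and $m = 1$. Then $\eta = 0$.
\end{itemize}
In both cases $(a^4\delta_j)^5 \le \delta_j^{5/2} \le \delta_{j+1}$, so all flaws have density at most $\delta_{j+1}$ after the round.

At the start of round $j$ there are at most $2^j = O(\log(1/\delta_j))$ nonempty flaws. An early round therefore adds $O(q\delta_j^{1/8}\log^2(1/\delta_j)) = O(q\delta_j^{1/9})$ vertices, for a total of $O(q\delta^{1/9})$. There are $O(\log q)$ nonempty flaws when the early rounds end, and their number does not increase afterwards, so each late round adds $O(\log q)$ vertices. Every flaw lies on a set $Z$ of $O(q)$ vertices and is empty as soon as $\delta_j < q^{-|Z|}$. Hence the strategy is winning after $O(\log q)$ rounds.

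Finally, consider a clique which is not contained in $V(D)$, and let $P$ be the last selector that it meets. It has only one vertex in $P$. Among the older vertices, $P$ sees only the set $Z$ of the flaw for which it was added, and $Z$ is either $V(D)$ or an earlier selector, which is edgeless. So the clique has at most $\omega+1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:directed}]
For the first statement, apply Proposition~\ref{prop:directed} to the edgeless graph on $q$ vertices, where any strategy has loss $(1-1/q)^q \le 1/2$. For the second, let $C'$ be a large constant. If $q < (C'/\epsilon)^2$, take $K_q$. Otherwise, apply Proposition~\ref{prop:directed} to the graph given by Lemma~\ref{lem:start} for $\delta = (\epsilon/C')^9$.
\end{proof}

We do not know whether clique number one, that is, an oriented graph, is possible with $O(q)$ vertices.

\section{Non-solvability results} \label{sec:non-solvability}

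We first show that a power of $1/\epsilon$ is needed in Theorems~\ref{th:main} and~\ref{th:directed}. We use an observation from \cite{GG15}: if a set $S$ induces an acyclic subgraph, then all of $S$ is right with probability $q^{-|S|}$. Indeed, given the other hats, exactly one assignment to $S$ has this property.

\begin{theorem} \label{th:epsilon}
Let $1/q \le \epsilon \le 1$. Every $q$-solvable directed graph on at most $(1+\epsilon)q$ vertices has clique number $\Omega(\epsilon^{-1/11})$.
\end{theorem}

\begin{proof}
Let the graph have $n$ vertices and clique number $\omega$, and let $H$ be the number of correct guesses made by a winning strategy on a uniform configuration. Then $H \ge 1$ and $\E H = n/q \le 1+\epsilon$. Since $n \ge q \ge 1/\epsilon$, we may assume $\omega \le n/2$. By Tur\'an's theorem, at least $n^2/(2\omega) - n/2 \ge n^2/(4\omega)$ pairs of vertices are not joined in both directions. These pairs are acyclic, so $\E[H(H-1)] \ge 1/(2\omega)$.

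Let $R = \binom{\omega+3}{3}$. By the Erd\H{o}s--Szekeres bound on Ramsey numbers, any $R$ vertices include four with no bidirectional edge between them, and any such four include an acyclic triple. Let $T$ be the number of acyclic triples whose members are all right. Averaging over the $R$-subsets of the correct players gives $\binom{H}{3} \le \binom{R}{3}(T+1)$, which is also true if $H<R$. As $\E T \le \binom{n}{3}q^{-3} \le 2$, we obtain $\E H^3 = O(\omega^9)$. By Cauchy--Schwarz,
\[
	\frac{1}{4\omega^2} \le \big(\E[H(H-1)]\big)^2 \le \E[H-1] \cdot \E[H^3] = O(\epsilon\omega^9). \qedhere
\]
\end{proof}

Next we show that the chromatic number in Theorem~\ref{th:main} must grow like a power of $\log^* q$.

\begin{theorem} \label{th:chromatic}
If a $q$-solvable undirected graph has at most $Wq$ vertices and chromatic number $r$, then $\log^* q \le \log^* W + O(r^2)$.
\end{theorem}

Like the arguments in \cite{GG15, HL20, Ran26}, the proof commits in advance to a small family of configurations, and as in \cite{Ran26} the players are gathered into groups. We shall do this repeatedly, so we need a class of games which is closed under the operation.

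\begin{definition}
Fix $r$. A \emph{$(W,k)$-system} consists of $r$ teams $V_1,\ldots,V_r$ of $k$ players each, a finite set $\Omega_v$ for each player $v$, and events $A_v$ in the uniform probability space $\prod_v \Omega_v$, such that:
\begin{itemize}
	\item[(S1)] $A_v$ does not depend on the coordinates of the other players in the team of $v$;
	\item[(S2)] $A_v$ has probability at most $W/k$ given any values of all the coordinates except $x_v$;
	\item[(S3)] the events $A_v$ cover the whole space.
\end{itemize}
For $i \in T \subseteq \{1,\ldots,r\}$ and $v \in V_i$, let $\pi_{v,T}(x)$ be the probability of $A_v$ given the coordinates of $x$ on the teams in $T$, and let $\lambda(i,T) = \sum_{v \in V_i} \E[\pi_{v,T}^2]$. The pair $(i,T)$ has \emph{size} $|T|$, and it is \emph{light} if $\lambda(i,T) \le k^{-1/2}$.
\end{definition}

If $|T| = r$, then $\lambda(i,T) = \sum_{v \in V_i} \Pr(A_v)$. By (S3), the pairs of size $r$ cannot all be light when $k > r^2$. The next lemma makes pairs light, one team and one size at a time.

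\begin{lemma}[The restriction lemma] \label{lem:restriction}
There is a constant $C_0$ with the following property. Let $W \ge 1$, let $h \ge (C_0 4^r W)^4$ and $k \ge \exp(\exp(h^2))$ be integers, and let $1 \le i,j \le r$. Consider a $(W,k)$-system in which all pairs of size $j-1$ are light (a vacuous condition if $j=1$). Then there is a $(12W,h)$-system in which all the previously light pairs are light, and so are all the pairs $(i,T)$ of size $j$.
\end{lemma}

\begin{proof}
Set
\[
	s = h^3, \quad N = s^{rh}, \quad K = 2^r hNW, \quad t = \lceil 12Wh^2 \rceil, \quad d = \lceil t \log k \rceil, \quad \gamma = \frac{e^{-8K}}{4^{r+t+2}\, dK}.
\]
Call a quantity \emph{negligible} if it is at most $(e^K \log k)^{O(1)} k^{-1/4}$. For large $C_0$ we have $t \le K \le \exp(h^2/2) \le \sqrt{\log k}$, so all the negligible quantities below are at most $1/h$.

Split each team into $h$ groups of size at most $2k/h$, and give each player $v$ a list $L_v \in \Omega_v^s$. A \emph{selection} $\sigma$ assigns an index in $[s]$ to each of the $rh$ groups; there are $N$ selections. Let $x^\sigma$ be the configuration in which each player takes the entry of its list with the index of its group, and say that $v$ is \emph{hit at} $\sigma$ if $x^\sigma \in A_v$. The players of the new system are the groups $B$, with $\Omega_B = [s]$ and
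\[
	A_B = \{\sigma : \text{some $v \in B$ is hit at $\sigma$}\}.
\]
Properties (S1) and (S3) hold whatever the lists are. We choose the lists at random to obtain the other properties.

Let $\mu$ be the uniform distribution on the families of lists, and $\mu_u$ that on the list of $u$. Let $\cT$ consist of the sets $T$ of size $j$ containing $i$. For $u \in V_i$ and $T \in \cT$, say that $L_u$ is \emph{$T$-forbidden} if $\pi_{u,T}(x^\sigma) \ge 1/h$ for some $\sigma$. This depends only on $L_u$ and on the lists of the teams in $T \setminus \{i\}$. Given the latter, it has $\mu_u$-probability at most $NhW/k$, by (S2) and Markov's inequality. Thus a proportion at most $K/k$ of the lists of $u$ are forbidden for some $T \in \cT$.

Define a distribution $\nu$ as follows: choose the lists outside $V_i$ uniformly, and then choose each $L_u$, $u \in V_i$, independently and uniformly among the lists which are not forbidden. Note that $\nu \le (1-K/k)^{-k}\mu \le e^{2K}\mu$. The main point is that passing from $\mu$ to $\nu$ gives no team an advantage.

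\begin{claim*}
For each team $V_l$ there is an event $\cB_l$ of negligible $\mu$-probability such that, for any $m \le t$ distinct players $v_1,\ldots,v_m \in V_l$ and any selections $\sigma_1,\ldots,\sigma_m$, the event $A$ that each $v_a$ is hit at $\sigma_a$ satisfies $\nu(A \setminus \cB_l) \le 6(W/k)^m$.
\end{claim*}

\begin{proof}[Proof of Claim]
If $l = i$, take $\cB_l = \emptyset$. Given the lists outside $V_i$ the hits are independent, so $\nu(A) \le (1-K/k)^{-t}(W/k)^m \le 2(W/k)^m$.

Suppose now that $l \ne i$. Write $X$ for the lists of $V_i$, $Y$ for those of $V_l$, and $R$ for the others, and let $\cT' = \{T \in \cT : l \in T\}$. For $T \in \cT'$, let $g_{u,T}$ be the indicator that $L_u$ is $T$-forbidden. We use its orthogonal (Hoeffding) decomposition as a function of $Y$ under $\mu$; see \cite[Section 8.3]{OD14}. Thus $g_{u,T} = \sum_{U \subseteq V_l} g_{u,T}^U$, where the terms are orthogonal, $g_{u,T}^U$ depends on $Y$ only through $Y_U$, and
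\[
	\E_\mu[g_{u,T} \mid X,R,Y_S] = \sum_{U \subseteq S} g_{u,T}^U \qquad \text{for all } S \subseteq V_l.
\]
Define
\[
	M_{T,U} = \sum_{u \in V_i} \int (g_{u,T}^U)^2 \, d\mu_u,
\]
a function of $Y_U$ and of the lists of the teams in $T \setminus \{i,l\}$. By orthogonality, $\E_\mu \sum_U M_{T,U} = \sum_u \E_\mu g_{u,T} \le K$. Averaging the inequality $g_{u,T} \le h \sum_\sigma \pi_{u,T}(x^\sigma)$ over $Y$ gives $0 \le g_{u,T}^\emptyset \le h \sum_\sigma \pi_{u,T \setminus \{l\}}(x^\sigma)$, whence
\begin{equation} \label{eq:empty}
	\mu(M_{T,\emptyset} \ge \gamma) \le \gamma^{-1} h^2 N^2 \lambda(i, T \setminus \{l\}).
\end{equation}
Let $J_T$ be the union of the sets $U$ with $|U| \le t$ and $M_{T,U} \ge \gamma$. Then $\E_\mu |J_T| \le tK/\gamma$, and $J_T$ is determined by the lists of the teams in $T \setminus \{i\}$. Conditioning on those lists and applying Cauchy--Schwarz, we find for each $\sigma$ that
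\begin{equation} \label{eq:J}
	\mu(\text{some $v \in J_T$ is hit at $\sigma$}) \le \E_\mu \sum_{v \in J_T} \pi_{v,T \setminus \{i\}}(x^\sigma) \le \big( \gamma^{-1} tK \lambda(l, T \setminus \{i\}) \big)^{1/2}.
\end{equation}
Let $\cB_l$ be the event that, for some $T \in \cT'$, either $M_{T,\emptyset} \ge \gamma$ or a player of $J_T$ is hit at some selection. The pairs in \eqref{eq:empty} and \eqref{eq:J} have size $j-1$, so they are light, and $\mu(\cB_l)$ is negligible.

Let $S = \{v_1,\ldots,v_m\}$, and let $G$ be the event that $M_{T,U} < \gamma$ for all $T \in \cT'$ and all $U \subseteq S$. Then $A \setminus \cB_l \subseteq A \cap G$. Moreover $G$ depends only on $(R,Y_S)$, and $A$ only on $(X,R,Y_S)$.

Let $\rho_u$ be the uniform distribution on the lists of $u$ which are not $T$-forbidden for any $T \in \cT \setminus \cT'$. It depends only on $R$, and $\rho_u \le 2\mu_u$. Given $R$, let $F_u(Y)$ be the set of lists of $u$ which are $T$-forbidden for some $T \in \cT'$, so that $\mu_u(F_u(Y)) \le K/k$ and $\rho_u(F_u(Y)) \le 1/2$. Let $\nu_0$ be the distribution under which $R$ is uniform, $X$ has law $\prod_u \rho_u$ given $R$, and $Y$ is uniform and independent of $(X,R)$. By (S1) and (S2), $\nu_0(A) \le (W/k)^m$. The density of $\nu$ with respect to $\nu_0$ is
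\[
	\prod_{u \in V_i} \frac{\mathbf{1}\{L_u \notin F_u(Y)\}}{1 - \rho_u(F_u(Y))};
\]
let $\psi$ be its average over the lists of $V_l \setminus S$. By H\"older's inequality and the choice of $d$,
\[
	\nu(A \cap G) = \E_{\nu_0}[\mathbf{1}_A \mathbf{1}_G \psi] \le \nu_0(A)^{1-1/d} \big( \E_{\nu_0}[\mathbf{1}_G \psi^d] \big)^{1/d} \le e\,(W/k)^m \big( \E_{\nu_0}[\mathbf{1}_G \psi^d] \big)^{1/d}.
\]
Since $2e<6$, it remains to prove that $\E_{\nu_0}[\psi^d \mid R,Y_S] \le 2^d$ whenever $(R,Y_S)$ satisfies $G$.

Fix such $(R,Y_S)$ and let $Y^1,\ldots,Y^d$ be independent uniform extensions of $Y_S$. Write
\[
	F_u^a = F_u(Y^a), \qquad D_u^a = \bigcup_{c<a} F_u^c, \qquad Q_a = \sum_{u \in V_i} \mu_u(F_u^a \cap D_u^a) \le K.
\]
Expanding $\psi^d$ and integrating over $X$ first, we obtain
\[
	\E_{\nu_0}[\psi^d \mid R,Y_S] = \E \prod_u \frac{1 - \sum_a \rho_u(F_u^a \setminus D_u^a)}{\prod_a (1 - \rho_u(F_u^a))} \le \E \prod_u \prod_a \frac{1 - \rho_u(F_u^a \setminus D_u^a)}{1 - \rho_u(F_u^a)} \le \E \prod_a e^{4Q_a},
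\]
because each fraction in the double product is at most $1 + 2\rho_u(F_u^a \cap D_u^a)$. Now $\sum_u \mu_u(D_u^a) \le dK$, so by Cauchy--Schwarz and the definition of $G$,
\[
	\E[Q_a \mid Y^1,\ldots,Y^{a-1}] \le \sum_{T \in \cT'} \sum_{U \subseteq S} \sum_u \int_{D_u^a} g_{u,T}^U \, d\mu_u \le 2^{r+t} \sqrt{dK\gamma} = \frac{e^{-4K}}{4}.
\]
As $e^{4Q_a} \le 1 + 4e^{4K}Q_a$, it follows that $\E[e^{4Q_a} \mid Y^1,\ldots,Y^{a-1}] \le 2$ for every $a$. This gives the bound $2^d$.
\end{proof}

Let $\cB$ be the union of $\cB_1,\ldots,\cB_r$ and of the event that some player is hit at two selections which differ only in the index of its own group. The last event has $\mu$-probability at most $rkNs(W/k)^2$. Hence $\nu(\cB) \le e^{2K}\mu(\cB)$ is negligible, and in particular at most $1/4$.

We now verify (S2). If it fails for the new system, then for some group $B$ and some indices of the other groups, at least $t$ indices of $B$ lead to a hit in $B$. Outside $\cB$, these hits belong to distinct players. By the claim, the $\nu$-probability that (S2) fails and $\cB$ does not occur is at most
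\[
	rhN \cdot \frac{(2k/h)^t}{t!} \cdot s^t \cdot 6\left(\frac{W}{k}\right)^t \le 6rhN \left( \frac{2eWh^2}{t} \right)^t \le 6K\, 2^{-t} \le \frac14.
\]

Finally, let $(l,T)$ be a pair which is required to be light, and let $\lambda'$ be its value of $\lambda$ in the new system. Let $\sigma$ and $\sigma'$ be uniform selections which are equal on the teams in $T$ and independent elsewhere. Then
\[
	\lambda' \le \sum_{v,v'} \Pr\nolimits_{\sigma,\sigma'}(\text{$v$ is hit at $\sigma$ and $v'$ is hit at $\sigma'$}),
\]
where $v,v' \in V_l$ range over the ordered pairs lying in a common group. We bound $\E_\nu[\lambda' \mathbf{1}_{\cB^{\rm c}}]$ in three parts.
\begin{itemize}
	\item By the claim, the terms with $v \ne v'$ contribute at most $(2k^2/h) \cdot 6(W/k)^2 = 12W^2/h$.
	\item The selections agree on some group of a team outside $T$ with probability at most $rh/s \le 1/h$. By the claim, these selections contribute at most $6W/h$ to the terms with $v = v'$.
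	\item Fix $\sigma,\sigma'$ which differ on every group of the teams outside $T$. Under $\mu$, the configurations $x^\sigma$ and $x^{\sigma'}$ agree on $T$ and are otherwise independent, so the expected number of $v \in V_l$ hit at both is $\lambda(l,T)$. If $(l,T)$ was light, the expectation under $\nu$ is at most $e^{2K}k^{-1/2} \le 1/h$. Otherwise $l = i$ and $T \in \cT$. The hits of $v$ then depend only on $L_v$ and the lists outside $V_i$. Under $\nu$, the joint law of these lists is at most twice the uniform one, and is supported on $\pi_{v,T}(x^\sigma) < 1/h$. So the expectation under $\nu$ is at most $2\sum_v \E[\pi_{v,T}^2 \mathbf{1}\{\pi_{v,T} < 1/h\}] \le 2W/h$.
\end{itemize}
Thus $\E_\nu[\lambda' \mathbf{1}_{\cB^{\rm c}}] \le 20W^2/h$. There are at most $4^r$ pairs, so by Markov's inequality, the probability that $\cB$ does not occur and some required pair has $\lambda' > h^{-1/2}$ is at most $20 \cdot 4^r W^2 h^{-1/2} \le 1/4$. Altogether, the lists have all the required properties with $\nu$-probability at least $1/4$.
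\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chromatic}]
Let the graph have $n$ vertices, so $q \le n \le Wq$, and fix a winning strategy. Take the colour classes as teams and let $A_v$ be the event that $v$ is right. Adding dummy players with empty events, we obtain a $(W,n)$-system.

Let $h_0 = \lceil (C_0 4^r 12^{r^2} W)^4 \rceil$ and $h_{a+1} = \lceil \exp(\exp(h_a^2)) \rceil$, and suppose that $n \ge h_{r^2}$. Apply the restriction lemma for $j = 1,\ldots,r$ in turn, and for each $j$ with $i = 1,\ldots,r$ in turn, using the successive values $h = h_{r^2-1}, \ldots, h_0$. The final system has teams of size $h_0 > r^2$ and all its pairs of size $r$ are light, which is impossible. Hence $q \le n < h_{r^2}$. Since $\log^* h_{a+1} \le \log^* h_a + 3$ and $\log^* h_0 \le \log^* W + O(r)$, the result follows.
\end{proof}

Adding edges preserves solvability, so the graphs of Theorem~\ref{th:main} can be taken to be complete multipartite, and hence perfect. Theorems~\ref{th:main} and~\ref{th:chromatic} therefore combine as follows.

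\begin{corollary}
Fix $W > 1$ and let $q$ be large. The least chromatic number of a $q$-solvable undirected graph on at most $Wq$ vertices is $\Omega(\sqrt{\log^* q})$ and $O(\log^* q)$. The same bounds hold for the least clique number of a $q$-solvable perfect graph on at most $Wq$ vertices.
\end{corollary}

We expect the upper bound to give the correct order, even for the clique number of arbitrary undirected graphs. A proof would have to use the symmetry of the sight relation, since the corresponding statement for directed graphs is false by Theorem~\ref{th:directed}.

\end{document}
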